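# On the bifurcations of Liouville tori for two trapped vortices of unequal intensities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integrable system of two vortices in a trapped Bose–Einstein condensate for every intensity ratio $a\ne1$ and every interaction parameter $b>0$. All families of critical circles, their stability and the number of cusps of the bifurcation diagram are determined. The bifurcation of three Liouville tori into one, known for $a=1$, is shown to occur on no level of the moment of vorticity when $a\neq1$. For positive intensities and weak interaction there is an additional family of relative equilibria, which produces a bifurcation of two tori into two. When this family is absent, three tori can coexist for a suitable $b$ exactly if the ratio of the larger intensity to the smaller is less than the golden ratio.

## 1. Introduction

Vortex filaments in a trapped condensate [1] are often modelled by point vortices that precess about the centre of the trap and interact logarithmically [2, 3]. For two vortices the model is Liouville integrable. Its relative equilibria and their stability can therefore be studied through the bifurcation diagram of the momentum map [4].

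Sokolov and Ryabov [5, 6] constructed the diagram for $b=1$. Ryabov [7], and Ryabov and Sokolov [8], treated equal intensities for all $b$ and found a bifurcation of three tori into one for $b>3$. This bifurcation was known from rigid body dynamics [9] and from the classification of atoms [10], and it can be split by a perturbation [11]. In [7] it is seen to split when $a$ moves slightly away from $1$, and cusps are seen to merge and reappear. Ryabov and Shadrin [12] wrote out an equation of degree ten for the cusps. They posed the problem of classifying the diagrams by their cusps and tangency points, in a family of models that contains ours. Further diagrams for particular parameter values appear in [13].

The present paper solves this problem for the condensate model with unequal intensities (Theorem 1). The main tool is a separation of variables in the equation of relative equilibria. The answer includes equilibria with two positive vortices on the same side of the centre, which were stated to be impossible in [12, §3.1]. Theorem 2 replaces the local splitting of [7] by a global statement. It also gives a bifurcation of two tori into two, of the kind found by Palshin [14] in a different vortex problem. Theorem 3 gives the golden ratio threshold.

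## 2. Model and necessary definitions

Let $z_k=x_k+iy_k$ be the position of the vortex of intensity $\Gamma_k$, and put $a=\Gamma_2/\Gamma_1\neq0$. The phase space is $\mathcal P=\{|z_1|<1,\ |z_2|<1,\ z_1\ne z_2\}$, with bracket $\{x_k,y_k\}=1/\Gamma_k$. The Hamiltonian and the *moment of vorticity* are
$$H=\ln(1-|z_1|^2)+a^2\ln(1-|z_2|^2)-ab\ln|z_1-z_2|^2,\qquad F=|z_1|^2+a|z_2|^2 .$$
The *bifurcation diagram* $\Sigma$ is the set of critical values $(f,h)$ of the momentum map $(F,H)$. A *leaf* is a connected component of a level of this map. Renumbering the vortices replaces $a$ by $1/a$ and preserves $b$. We therefore assume $-1\le a<1$ unless stated otherwise, and put $\delta=1-a$.

The integral $F$ generates rotations, which act freely on $\mathcal P$. On the reduced level $F=f$ we use the angle $\psi$ between $z_1$ and $-z_2$, and a coordinate $\tau$ with
$$d|z_1|^2=a\,d\tau,\qquad d|z_2|^2=-d\tau .$$
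Critical circles of the momentum map, that is, relative equilibria, are the critical points of the reduced Hamiltonian. Nondegenerate extrema are *elliptic* (orbitally stable, denoted $+$). Nondegenerate saddles are *hyperbolic* (unstable, denoted $-$).

## 3. Bifurcation diagram

For $a>0$ put
$$b_0'=\frac{(1-\sqrt a)^2}{2(1+a)},\qquad b_0=\Bigl(\frac{1-\sqrt a}{1+\sqrt a}\Bigr)^2 .$$
We describe the ends of a family of critical circles by the limits of $(|z_1|,|z_2|)$.

**Theorem 1.** *(A) Let $0<a<1$ and $b\ne1$. The critical circles with the vortices on opposite sides of the centre form two smooth families.*

- *For $b<1$, $\gamma_1$ runs from $(0,0)$ to $(1,0)$ and $\gamma_2$ runs from $(1,1)$ to $(0,1)$.*
- *For $b>1$, $\gamma_1$ runs from $(0,0)$ to $(0,1)$ and $\gamma_2$ runs from $(1,1)$ to $(1,0)$.*

*The circles with the vortices on the same side form a family $\gamma_3$, which is nonempty exactly when $b\le b_0$.*

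*There are a number $a_c\in(\frac15,\frac14)$ and functions $1<b_1(a)\le b_2(a)$ on $[a_c,1)$, equal only at $a_c$, such that the types along the families are as follows. For $a<a_c$ the interval $[b_1,b_2]$ is taken to be empty.*

| range of $b$ | $\gamma_1$ | $\gamma_2$ | $\gamma_3$ | cusps |
|---|---|---|---|---|
| $0<b\le b_0'$ | $+$ | $-\,+$ | open arc, $+\,-$ | 2 |
| $b_0'<b<b_0$ | $+$ | $-\,+$ | closed curve, $+\,-$ | 3 |
| $b_0<b<1$ | $+$ | $-\,+$ | empty | 1 |
| $b_1<b<b_2$ | $+$ | $-\,+$ | empty | 1 |
| $b>1,\ b\notin[b_1,b_2]$ | $+\,-\,+$ | $-\,+$ | empty | 3 |

*In these ranges the only degenerate circles are those where the type changes, and each gives an ordinary cusp of $\Sigma$. At $b=b_0$ the family $\gamma_3$ is one degenerate circle. At $b=b_1$ and $b=b_2$ the family $\gamma_1$ is elliptic except for one degenerate circle.*

*(B) For $0<a<1$ and $b=1$ there are two families. They cross and exchange stability at one circle, and there is exactly one cusp.*

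*(C) For $-1\le a<0$ and any $b>0$ there is an elliptic family from $(0,1)$ to $(1,0)$. If $a=-1$ it is the only family. Otherwise there is one more, from $(0,0)$ to $(1,1)$, of type $+\,-$ with exactly one cusp.*

The number $a_c$ is defined in Lemma 4, and $b_1,b_2$ are defined in §3.7.

### 3.1. Separation of variables

A point with $z_k=0$ is not critical, since there $\partial F/\partial z_k=0\ne\partial H/\partial z_k$. The equation $H_\psi=0$ forces collinearity, so we may take $z_1=x$, $z_2=-y$ with $x,y$ real and nonzero. Put
$$U=1-x^2,\quad V=1-y^2,\quad s=\frac xy,\quad \lambda=\frac VU,\qquad\text{so that}\quad y^2=\frac{1-\lambda}{1-\lambda s^2},\quad f=(s^2+a)y^2 .$$
For $x\ne y$ the admissible region is $\lambda>0$, $(1-\lambda)(1-s^2)>0$. The vortices are on opposite sides of the centre when $s>0$. Define
$$\varphi(t)=\frac{(t-1)(t-a)}t,\qquad R(t)=(t^2+a)^2+2t(t-a)^2,$$
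$$m(t)=\frac{R(t)}{2t(t-a)^2},\qquad n(t)=\frac{a(1+t^2)}{(t-a)^2},$$
$$M=\varphi m,\qquad N=\varphi n,\qquad P=\varphi^2m,\qquad Q=\varphi^2n .$$

Let $g(\tau)=\ln U+a^2\ln V-2ab\ln|x+y|$ be the energy of collinear configurations on the level $f$. Using $x'=a/(2x)$, $y'=-1/(2y)$ and $V-U=x^2-y^2$, we get
$$g'=a\Bigl[\frac{b(x-ay)}{xy(x+y)}-\frac{V-aU}{UV}\Bigr]=a\,\frac{b\varphi(s)-\varphi(\lambda)}{x^2-y^2},\qquad g''=a\,\frac{bP(s)-Q(\lambda)}{(x^2-y^2)^2}. \tag{3.1}$$
Thus the critical set is the curve
$$\varphi(\lambda)=b\,\varphi(s). \tag{3.2}$$
On this curve put
$$d=m(s)-bn(\lambda)=\frac{M(s)-N(\lambda)}{\varphi(s)},\qquad D=bP(s)-Q(\lambda)=b\varphi(s)^2d .$$
The only critical point with $x=y$ has $x^2=b/(2+b)$. It corresponds to the smooth point $(1,1)$ of (3.2), and there $g''=ab\delta^2d/(4x^4)$.

At collinear points $H_{\tau\psi}=0$ and $H_{\psi\psi}=2abxy/(x+y)^2$. Hence **a critical circle is elliptic if $sd>0$ and hyperbolic if $sd<0$**. At $s=\lambda=a$ we use $D$ in place of $d$.

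The curve $g'=0$ is regular except at $(s,\lambda)=(\pm\sqrt a,\sqrt a)$. At any other degenerate point $\partial_fg'\ne0$. So $\tau$ is a parameter on the curve there, $df/d\tau=-g''/\partial_fg'$, and the slope $dh/df=\partial_fg$ has nonzero derivative. Consequently a zero of $d$ along the curve is simple exactly when $g'''\neq0$, and it then gives an ordinary cusp. At a multiple zero, the second derivative of $g''$ along the curve equals $g''''$. Between degenerate points $f$ is strictly monotone.

We shall use the identities
$$M+1+a=\frac{(t^4-a^2)(1+t)}{2t^2(t-a)},\qquad N+1+a=\frac{(t^2-a)(1+at)}{t(t-a)}, \tag{3.3}$$
$$m-n=\frac{(t^2-a)(t^2+2\delta t-a)}{2t(t-a)^2}=\frac{(1+t)^2}{2t}-\frac{\delta^2t}{2(t-a)^2}. \tag{3.4}$$
For $0<a<1$ and $t>a$ we have $n'<0$ and
$$N'=a-\frac1{t^2}+\frac{\delta(1+a^2)}{(t-a)^2}>0,\qquad 2(m-n)'=1-\frac1{t^2}+\frac{\delta^2(t+a)}{(t-a)^3}>0. \tag{3.5}$$
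For $t\le1$ both inequalities follow from $t-a\le\delta t$. For $t>1$ the second is obvious, and the first follows from $N=a(t+1/t)(t-1)/(t-a)$.

### 3.2. Intensities of opposite signs

Let $a=-\alpha<0$. Then $\varphi$ increases on each half-line, so (3.2) determines $\lambda>0$ from $s$. The admissible values are $s>0$ and $-1<s<a$. For $s>0$ we have $m>0>n$, so the circle is elliptic. For $s=-\sigma$ with $\alpha<\sigma<1$,
$$d=1-\frac{(\sigma^2-\alpha)^2}{2\sigma(\sigma-\alpha)^2}+\frac{b\alpha(1+\lambda^2)}{(\lambda+\alpha)^2}.$$
As $\sigma$ grows, $\lambda<1$ decreases and the last term increases. The middle fraction decreases from $+\infty$ to $0$ on $(\alpha,\sqrt\alpha)$, and is less than $\sigma/2$ on $[\sqrt\alpha,1)$. So $d$ has one zero, and it is simple. This proves (C).

In the rest of Section 3, $0<a<1$.

### 3.3. Vortices on the same side of the centre

If $s<0$, then (3.2) forces $a<\lambda<1$, and hence $-1<s<0$. On $(-1,0)$ the function $\varphi$ rises from $-2(1+a)$ to $\varphi(-\sqrt a)=-(1+\sqrt a)^2$ and then falls to $-\infty$. On $(a,1)$ its minimum is $\varphi(\sqrt a)=-(1-\sqrt a)^2$. This gives the thresholds $b_0,b_0'$ and the stated shape of $\gamma_3$. For example, $z_1=1/\sqrt7$, $z_2=2/\sqrt7$ is a relative equilibrium for $a=1/4$, $b=1/9$.

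We claim that
$$g'''>0\qquad\text{for } -1<s<0 . \tag{3.6}$$
Take $y>0$ and put $\xi=-x$, $\rho=y-\xi>0$. Then $g'''=2a^2(1-a\lambda^3)/V^3-2ab(\ln\rho)'''$, and the first term is positive. Further,
$$\rho'=-\tfrac12(y^{-1}+a\xi^{-1}),\quad \rho''=\tfrac14(a^2\xi^{-3}-y^{-3}),\quad \rho'''=-\tfrac38(y^{-5}+a^3\xi^{-5}).$$
The Cauchy–Schwarz inequality gives $\rho'\rho'''\ge3\rho''^2$. Thus $\rho^3(\ln\rho)'''=\rho'''\rho^2-3\rho'\rho''\rho+2\rho'^3$, as a quadratic in $\rho$, has negative discriminant and is negative. This proves (3.6).

The degenerate points for all $b$ together form the set $M(s)=N(\lambda)$. By (3.3), $M\le-1-a$ on $(-1,-\sqrt a]$, and $M$ increases to $+\infty$ on $(-\sqrt a,0)$. By (3.5), this set is therefore a smooth graph over $s$, running from $(-1,\sqrt a)$ through $(-\sqrt a,\sqrt a)$ to the line $\lambda=1$. At these three places $\varphi(\lambda)/\varphi(s)$ equals $b_0'$, $b_0$ and $0$.

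If this ratio had a critical point along the graph with $s\ne-\sqrt a$, the graph would be tangent to (3.2) there. Then $d$ would have a multiple zero, contrary to (3.6). So there are two cusps for $b_0'<b<b_0$ and one for $b\le b_0'$.

### 3.4. Vortices on opposite sides

Let $s>0$. For $b<1$, equation (3.2) has the admissible branches
$$\gamma_1:\ \lambda>\sqrt a,\ s\in(a,\infty);\qquad \gamma_2:\ \lambda<\sqrt a,\ s\in(0,1).$$
For $b>1$ they are
$$\gamma_1:\ s<\sqrt a,\ \lambda\in(0,1);\qquad \gamma_2:\ s>\sqrt a,\ \lambda\in(a,\infty).$$
The limits $(s,\lambda)\to(a,1),(1,a),(0,0),(\infty,\infty)$ correspond to the ends $(0,0),(1,1),(0,1),(1,0)$. By (3.3),
$$\operatorname{sign}d=\operatorname{sign}(\lambda-s)\quad\text{if } s,\lambda\in(a,1)\text{ and }(s-\sqrt a)(\lambda-\sqrt a)\le0. \tag{3.7}$$

For $b=1$ the curve splits into $\lambda=s$ and $\lambda s=a$, which cross at $s=\sqrt a$. Let $s_d\in(0,a)$ be the positive root of $t^2+2\delta t-a$. By (3.4), the first branch is hyperbolic exactly for $s_d<s<\sqrt a$. By (3.7), the second is hyperbolic exactly for $s>\sqrt a$. This proves (B).

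On these two branches $f=(s^2+a)/(1+s+s^2)$ and $f=(s^2+a)(1-a/s)/(1-as)$. Both have positive derivative on the hyperbolic arcs and at the crossing. So for $b=1$ each level of $F$ contains at most one hyperbolic circle, and $g'''\neq0$ at the crossing.

Let $\Omega$ be the square $0<s,\lambda<\sqrt a$.

**Lemma 1.** *For $b<1$, $d>0$ on $\gamma_1$ and $d<0$ on $\gamma_2\setminus\Omega$. For $b>1$, $d>0$ on $\gamma_1\setminus\Omega$, and $d$ has exactly one zero on $\gamma_2$, which is simple.*

*Proof.* By (3.7), only points with $s,\lambda>\sqrt a$ need attention.

Let $b<1$. If $s\le1$, then $s\le\lambda$, so $bn(\lambda)<n(s)$. If $s>1$, then $1<\lambda<s$, so $bn(\lambda)=N(\lambda)/\varphi(s)<n(s)$. In both cases $d>0$ by (3.4).

Let $b>1$, and take $w=\varphi(s)$ as the parameter. We have $d<0$ at $\lambda=\sqrt a$ and $d\to+\infty$ as $w\to\infty$. It suffices to show that the derivative $\dot d$ with respect to $w$ is positive. At $w=0$, $\dot d=(m'(1)-b^2n'(1))/\delta>0$ by (3.5). Elsewhere $w^2\dot d=E(\lambda)-\tilde E(s)$, where $\tilde E=-\varphi^2m'/\varphi'$ and
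$$E=-\frac{\varphi^2n'}{\varphi'}=\frac{2a(1+at)(t-1)^2}{(t-a)(t^2-a)},\qquad E'=-\frac{2a\delta(t-1)K}{(t-a)^2(t^2-a)^2}, \tag{3.8}$$
$$K(t)=\delta(a+t^3)+3(1+a)t(a-t).$$
By (3.5), $\tilde E(s)<E(s)$. If $s<1$, then $\lambda<s$. On $(\sqrt a,1)$ the function $E$ decreases, so $\dot d>0$.

If $s\ge1+3a$, then $\tilde E(s)<0<E(\lambda)$, because
$$m'(s)=\frac{(s^2+a)(s^3-3as^2-3as+a^2)}{2s^2(s-a)^3}>0 .$$

Finally, let $1<s<1+3a$, so that $\lambda>s$. The cubic $K$ satisfies $K(0)>0>K(1)$ and thus has exactly one root in $(1,\infty)$. So on $(1,\infty)$ the function $E$ first increases and then decreases to $2a^2$, and $E(\lambda)\ge\min(E(s),2a^2)$. The difference $E(s)-2a^2$ has the sign of $\delta s^2-(2+a)s+1+a+a^2$. This convex quadratic equals $a^2-a<0$ at $s=1$ and $-a+a^2-9a^3<0$ at $s=1+3a$. Hence $E(\lambda)\ge E(s)>\tilde E(s)$. ∎

It remains to count the zeros of $D$ in $\Omega$.

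### 3.5. Equilibria on one level of $F$

Fix $f\in(0,1+a)$ and put $\tilde U=(1-f)s^2+a$, $\tilde V=s^2+a-f$. These are $U$ and $V$ multiplied by $s^2+a$. The admissible $s>0$ form the interval $I_f$ on which $\tilde U,\tilde V>0$, and $\tau$ increases with $s$ there. By (3.1), on $I_f$ the derivative $g'$ is a positive multiple of the polynomial
$$\Phi(s)=b(s-a)\tilde U\tilde V-fs(1+s)(\tilde V-a\tilde U), \tag{3.9}$$
which has degree at most five. If $f>a$, then $\Phi(-\sqrt{f-a})<0<\Phi(0)$, so $\Phi$ has a root in $(-\sqrt{f-a},0)$. Write $s=\sqrt a\tan\theta$, and let $\theta_a=\arctan\sqrt a<\pi/4$ correspond to $s=a$.

**Lemma 2.** *Let $f<1$, and suppose $\Phi$ has at least four roots in $I_f$, counted with multiplicity. Let $s_1\ge\dots\ge s_5$ be all its roots and $\theta_j$ the corresponding angles. Then $\sum\theta_j>5\theta_a$, so that $s_1>a$. Moreover, $f>4/5$.*

*Proof.* We have $s_4+s_5>0$. For $f>a$ this follows from the position of the negative root. For $f\le a$ it follows from $\prod s_j=a^2(a-f)/(1-f)\geq0$. The first two elementary symmetric functions of the roots satisfy
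$$e_1+e_2=2a-f+\frac a{1-f}. \tag{3.10}$$
Next, $\Phi(i\sqrt a)=f^2(1+a^2-ab)(i\sqrt a-a)$, which is nonzero since all roots are real. Also $i\sqrt a-s=i\sqrt a\,e^{i\theta}/\cos\theta$. Comparing arguments gives $\sum\theta_j\equiv\theta_a\pmod\pi$. The sum is positive, so it either equals $\theta_a$ or is at least $\pi+\theta_a$.

Suppose it equals $\theta_a$. We use the superadditivity of the tangent. If $s_5\ge0$, then $e_1\le a$ and $e_2\le a^2/2$. If $s_5<0$, then $s_1+s_2+s_3<a$ and $s_4<a/3$, so $e_1<4a/3$ and $e_2<\frac38(4a/3)^2<2a/3$. In both cases $e_1+e_2<2a$. But $f-a<s_4^2<a^2$ implies $f-a<f^2$, and then (3.10) gives $e_1+e_2>2a$. This is a contradiction.

So $\sum\theta_j\ge\pi+\theta_a>5\theta_a$. Since $\theta_4+\theta_5>0$, we have $\tan\theta_4+\tan\theta_5\ge2\tan\frac{\theta_4+\theta_5}2$, and Jensen's inequality gives $e_1>5a$. Similarly $s_2+\dots+s_5>\frac\pi2\sqrt a$. Hence
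$$e_2>s_1(s_2+\dots+s_5)>\tfrac32a^{3/2}\ge\tfrac14(9a-3)>2a-\tfrac45 .$$
The right side of (3.10) is convex in $f$. It equals $3a$ at $f=0$ and $7a-\frac45$ at $f=\frac45$. Both values are less than $e_1+e_2$, so $f>\frac45$. ∎

We also note that
$$a\le s<\sqrt a,\quad s\le\lambda<1\quad\Longrightarrow\quad f\le\frac{s^2+a}{1+s+s^2}<\frac23 . \tag{3.11}$$

**Lemma 3.** *At a multiple zero of $D$ on the curve (3.2) in $\Omega$, the second derivative of $D$ along the curve is positive.*

*Proof.* Such a zero gives a root $s_0$ of $\Phi$ of multiplicity at least three. By §3.1 we must show that $\Phi'''(s_0)>0$. Suppose not. Then the multiplicity is at least four, or $\Phi<0$ just to the right of $s_0$.

First let $s_0<a$ and $\Phi(a)>0$. Then $\Phi$ has four roots in $[s_0,a)$. If $f\ge1$, it also has a negative root. It has a root greater than $a$ as well, since $\Phi<0$ at the right end of $I_f$. If $f<1$, the number of roots greater than $a$ is even, and it is positive by Lemma 2. Either way there are six roots, which is impossible.

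In the remaining cases $f<2/3$. Indeed, $\Phi(a)$ has the sign of $(1+a+a^2)f-a-a^2$, which settles the case $\Phi(a)\le0$. If $s_0>a$, then $N(\lambda)=M(s_0)>N(s_0)$ by (3.4), so $\lambda>s_0$ and (3.11) applies. It also applies if $s_0=\lambda=a$. Now $\Phi(+\infty)>0$ gives four roots in $[s_0,\infty)$, contrary to Lemma 2. ∎

### 3.6. Comparison of $M$ and $N$

On $0<t<\sqrt a$ we use $w=\varphi(t)$ as a variable, and dots denote $d/dw$. We write $M[w]$ for $M(t)$, and similarly for other functions. The interval $0<t<a$ corresponds to $w>0$. On it $M$ and $N$ are positive and tend to $+\infty$ at both ends.

**Lemma 4.** *(i) $\ddot M,\ddot N>0$ for $w>0$. Thus $M$ and $N$ have unique critical points $s_*$ and $\lambda_*$ in $(0,a)$, which are nondegenerate minima.*

*(ii) The equation $M(s_*)=N(\lambda_*)$ has one solution $a=a_c$ in $(0,1)$, and $\frac15<a_c<\frac14$. The difference $M(s_*)-N(\lambda_*)$ has the sign of $a-a_c$.*

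*(iii) Put $b_*=\varphi(\lambda_*)/\varphi(s_*)$. For $a\ge\frac15$ the function $M[w]-N[b_*w]$ is strictly convex on $w>0$.*

*Proof.* (i) Put $\Delta=a/t-t$ and $\zeta=(1-t)^2/t$. Then
$$\Delta^2=w^2+2(1+a)w+\delta^2,\qquad \zeta=\frac{(1+a)w+\delta^2+\delta\Delta}{2a},\qquad \ddot\zeta=-\frac{2\delta}{\Delta^3},$$
$$P=w^2+\tfrac12(w+1+a)^2\zeta,\qquad Q=[(1+a)w+1+a^2]\zeta-w^2 . \tag{3.12}$$
Let $B=w^3\ddot N$. From $E=N-w\dot N$, (3.8) and (3.12) we obtain
$$B=\frac{2a\delta(1-t)^3K}{(a-t^2)^3}>0,\qquad \dot B=w^2\dddot Q=\frac{12a\delta w^2(1+a-w)}{\Delta^5}.$$
Since $K>3(1+a)t(a-t)$, with $\ell=t/a$ we have
$$\frac{w\dot B}B=\frac{6(1+a-w)t^2(a-t)^3}{(a-t^2)^2K}<\frac{2t(a-t)^2}{(a-t^2)^2}<\frac{2a\ell}{(1+\ell)^2}\le\frac a2 . \tag{3.13}$$
Put $k=2(1+a^2)/(1+a)^2>1$. By (3.12), $kM-N=(1+k)w+\zeta\,[kw/2+\delta^2/(1+a)]$. Therefore
$$k\ddot M-\ddot N=k\dot\zeta-\frac\delta{\Delta^3}\Bigl(kw+\frac{2\delta^2}{1+a}\Bigr)>0, \tag{3.14}$$
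because $\dot\zeta>\frac{\delta(1+a)}{2a\Delta}$ and $\frac{1+a}{2a}\Delta^2>w+\frac{2\delta^2}{1+a}$. This proves (i).

(ii) We have
$$\frac{tN'}N=\frac\delta\varphi-\frac{1-t^2}{1+t^2},\qquad \frac{tM'}M=\frac\delta\varphi-2G,\qquad G=\frac{a^2-t^4+t(a^2-t^2)}{R}. \tag{3.15}$$
The first formula gives
$$a=\frac{\lambda_*(2-\lambda_*+\lambda_*^3)}{1-\lambda_*^2+2\lambda_*^3}<2\lambda_* . \tag{3.16}$$

Let $a\ge\frac12$. At $t=s_d$ we have $a=t(t+2)/(1+2t)$, so $t>\frac13$ and
$$\frac{tM'}M=\frac{1+t}{1-t}\Bigl[1-\frac{(1-t)^2(4+7t+4t^2)}{(1+t^2)(2+5t+2t^2)}\Bigr]>0 .$$
Thus $s_*<s_d$, and (3.4) gives $M(s_*)>N(s_*)\ge N(\lambda_*)$.

Let $a\le\frac12$. At $t=2a/3$,
$$\frac{M'}M=\frac{a^2(1-32a/27-80a^2/81)}{(1-t)R}>0,$$
so $s_*<2a/3$. Put $s=a\sigma$, $\lambda=a\ell$ and $c=\sigma(1-\sigma+\sigma^2)\ge3\sigma/4$. Then
$$aM=\frac{(1-a\sigma)(1+2ac+a^2\sigma^4)}{2\sigma^2(1-\sigma)},\qquad aN=\frac{(1-a\ell)(1+a^2\ell^2)}{\ell(1-\ell)} .$$
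At the minima we may differentiate in $a$ with $\sigma$ and $\ell$ fixed. There $\sigma<\frac23$, $s<\frac13$ and $\ell>\frac12$, so
$$\partial_a\ln(aM)\ge\frac{3\sigma}{2+3s}-\frac\sigma{1-s}>-\frac13,\qquad \partial_a\ln(aN)=-\frac{\ell(1-2\lambda+3\lambda^2)}{(1-\lambda)(1+\lambda^2)}<-\frac13 .$$
Hence $M(s_*)/N(\lambda_*)$ strictly increases for $0<a\le\frac12$.

For $a=\frac15$ we have $aM(2a/3)<3.56$, whereas $aN>\frac1\ell+\frac\delta{1-\ell}\ge(1+\sqrt\delta)^2>3.58$.

For $a=\frac14$, (3.15) gives $\frac4{25}<s_*<\frac16$, so $0<\varphi(s_*)-\varphi(\frac16)<0.056$. At $t=\frac16$ we have $aM=\frac{515}{144}$ and $\dot M/M=-\frac{39}{515}$. By convexity, $aM(s_*)>3.56>\frac{455}{128}=aN(\frac18)$. This proves (ii).

(iii) The fraction $G$ lies between $q=(a-t^2)/(a+t^2)$ and $(a+t)/(2(a-t))$. For $t\le a/3$ both exceed $\frac12$, while $\delta/\varphi<\frac12$. So $s_*>a/3$, and therefore $G(s_*)>q(s_*)$. By (3.15) and (3.16),
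$$b_*>2q(s_*)\frac{1+\lambda_*^2}{1-\lambda_*^2}=\frac{2q(s_*)}{q(\lambda_*)}\Bigl(1-\frac{\lambda_*(1-\lambda_*)^2}{1+\lambda_*^4}\Bigr)\ge\frac{46}{27}\,\frac{q(s_*)}{q(\lambda_*)} .$$
The function $q^2=1-4a/(w+1+a)^2$ is positive, increasing and concave for $w\ge0$. Monotonicity excludes $b_*\le1$. Concavity then gives $q(s_*)^2\ge q(\lambda_*)^2/b_*$, so $b_*^3>(46/27)^2$ and $b_*>1.42$. For $a\le\frac13$ we also have $b_*>2q(2a/3)=2(9-4a)/(9+4a)$.

It follows that $b_*^{1-a/2}>k$:

- On $[\frac15,\frac14]$, use $(8/5)^{7/8}>13/9\ge k$.
- On $[\frac14,\frac13]$, use $(46/31)^{5/6}>34/25\ge k$.
- On $[\frac13,1)$, use $\ln b_*>0.35$ and $0.35(1-a/2)>\delta^2/(1+a)^2>\ln k$. By convexity, the middle comparison need only be checked at the endpoints.

By (3.13), $B[b_*w]<b_*^{a/2}B[w]$. With (3.14) this gives
$$w^3\frac{d^2}{dw^2}\bigl(M[w]-N[b_*w]\bigr)>B[w]\bigl(k^{-1}-b_*^{a/2-1}\bigr)>0 .\qquad∎$$

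### 3.7. End of the proof of Theorem 1

Put $X=1/M$ and $Y=1/N$. These functions are analytic on $(0,\sqrt a)$. By Lemma 4, (3.3) and (3.5), each rises from $0$ to its only critical point, then falls through $0$ at $t=a$ to the value $-1/(1+a)$. The degenerate points in $\Omega$, for all $b$ together, form the curve
$$Z:\ X(s)=Y(\lambda),\qquad\text{with}\quad b=\beta:=Q(\lambda)/P(s).$$
Near $0$ we have $X\sim2t^2/a$ and $Y\sim t$. Hence along $Z$ the function $\beta$ tends to $\infty$ at $(0,0)$ and $(a,0)$, to $0$ at $(0,a)$, and to $1$ at $(\sqrt a,\sqrt a)$. Also $\beta(a,a)=k>1$.

Write $D(w,b)=bP[w]-Q[bw]$. On $Z$ we have $D_b=Q^2\dot Y/b$, evaluated at $\lambda$, and this has the sign of $\lambda-\lambda_*$. Where $\lambda\ne\lambda_*$, therefore, $\dot\beta=-D_w/D_b$, and multiple zeros of $D$ are exactly the critical points of $\beta$. Lemma 3 gives the following rule.

$(*)$ *A critical point of $\beta$ is a nondegenerate maximum if $\lambda>\lambda_*$ and a nondegenerate minimum if $\lambda<\lambda_*$.*

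At points of $Z$ with $\lambda=\lambda_*$ and $s\ne s_*$, we have $D_w\ne0$ and $ds/d\lambda=0$. There $d\beta/d\lambda<0$, since $Q'<0$.

**Case $a<a_c$.** Here $\max X>\max Y$, so $Z$ consists of two graphs over $\lambda$. One joins $(0,0)$ to $(0,a)$, and the other joins $(a,0)$ to $(\sqrt a,\sqrt a)$. On each, $d\beta/d\lambda<0$ at $\lambda_*$, and the critical point nearest to $\lambda_*$ on either side would violate $(*)$. So $\beta$ has no critical points. Thus $D$ has one zero in $\Omega$ for $b<1$ and two for $b>1$, all simple.

**Case $a>a_c$.** Now $Z$ consists of two graphs over $s$. The graph $Z_1$, on which $\lambda>\lambda_*$, joins $(0,a)$ to $(\sqrt a,\sqrt a)$ through $(a,a)$. The graph $Z_2$, on which $\lambda<\lambda_*$, joins $(0,0)$ to $(a,0)$. By $(*)$ and the values of $\beta$ found above, $\beta$ has exactly one critical point on each. Define
$$b_1=\max_{Z_1}\beta>1,\qquad b_2=\min_{Z_2}\beta .$$
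By (3.12), $D_w(0,k)=-k\delta^2\dot\zeta/2<0$, so the maximum is attained where $w>0$.

The strictly convex function $M[w]-N[b_*w]$ has a critical point at $w=\varphi(s_*)$, and its value there is positive. So it has no zeros, and $\beta\ne b_*$ on $Z\cap\{w>0\}$. Hence $b_1<b_*<b_2$.

Thus in $\Omega$ the function $D$ has one simple zero for $b<1$, two for $1<b<b_1$, none for $b_1<b<b_2$, and two for $b>b_2$. It has one double zero for $b=b_1$ and for $b=b_2$.

**Case $a=a_c$.** The graphs $Z_1$ and $Z_2$ meet at $(s_*,\lambda_*)$, where $\beta=b_*$. By the same convexity, $\beta<b_*$ on the rest of $Z_1\cap\{w>0\}$ and $\beta>b_*$ on the rest of $Z_2$. A critical point elsewhere would force an extremum of the opposite kind between it and the meeting point, contrary to $(*)$. So the previous count holds with $b_1=b_2=b_*$.

Together with Lemma 1 and §3.3, this proves (A). ∎

## 4. The bifurcations $3\mathbb T^2\to\mathbb T^2$ and $2\mathbb T^2\to2\mathbb T^2$

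We describe bifurcations with $f$ fixed and $h$ increasing. This direction is transversal to all arcs of $\Sigma$.

For fixed $\tau$, the reduced Hamiltonian is monotone in $\cos\psi$. It varies between two collinear values $\underline g(\tau)\le\overline g(\tau)$. For $a>0$ the lower value belongs to $s>0$. The reduced level $H=h$ is compact and consists of two copies of
$$J=\{\tau:\ \underline g(\tau)\le h\le\overline g(\tau)\},$$
glued where equality holds. So each leaf corresponds to a component of $J$.

Gluing at an interior point of $J$ occurs at a local maximum of $\underline g$ or a local minimum of $\overline g$. By Section 3, degenerate critical points are inflections or local minima of $\underline g$, so these gluing points are exactly the hyperbolic circles. A circle bundle defined by a free circle action over a graph is trivial. Hence a leaf with one hyperbolic circle is homeomorphic to $\mathbb S^1\times(\mathbb S^1\dot\cup\,\mathbb S^1)$, and a leaf with two is homeomorphic to
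$$L=\mathbb S^1\times(\mathbb S^1\dot\cup\,\mathbb S^1\dot\cup\,\mathbb S^1),$$
where the second factor is a chain of three circles.

Two extrema of the same function give a transition between three tori and one. A maximum of $\underline g$ together with a minimum of $\overline g$ gives $2\mathbb T^2\to L\to2\mathbb T^2$, since one gap of $J$ closes while another opens. Every gap of $J$ contains one of these extrema. So three tori require two hyperbolic circles on the level $F=f$.

**Theorem 2.** *(i) If $0<a<1$ and a level of $F$ contains hyperbolic circles of both $\gamma_1$ and $\gamma_2$, then the circle of $\gamma_1$ has strictly smaller energy. Consequently, for $a\ne1$ no level of $F$ contains a bifurcation between three tori and one. If $a<0$ or $b\ge b_0$, no leaf contains more than one hyperbolic circle.*

*(ii) Let $0<a<1$ and $a\le f<1+a$. There is exactly one value $b=\hat b(a,f)$ for which the level $F=f$ contains a leaf with two hyperbolic circles. It satisfies $\hat b<b_0$, and the bifurcation is $2\mathbb T^2\to L\to2\mathbb T^2$. For $b<\hat b$, some regular value $(f,h)$ has three tori in its preimage.*

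*Proof.* (i) On each hyperbolic arc $f$ is monotone. By Theorem 1 and §3.4, two hyperbolic circles on one level therefore require $a>0$. They lie either on $\gamma_1$ and $\gamma_2$, with $b>1$, or on $\gamma_2$ and $\gamma_3$, with $b<b_0$. So only the first assertion needs proof.

Let $s'<\sqrt a<s''$ be the two hyperbolic points, and $\theta',\theta''$ their angles. They are local maxima of $\underline g$, so $\Phi$ has a root between them. If $f<1$, there is a further root beyond $s''$, and Lemma 2 applies. Thus $f>4/5$ in all cases.

On $\gamma_1$, the inequality $s\ge a$ implies $\lambda\ge s$. By (3.11), all points of $\gamma_1$ on this level therefore have $s<a$. The roots of $\Phi$ in $I_f\cap(a,\infty)$ thus belong to $\gamma_2$. On the elliptic arc of $\gamma_2$, $f$ increases to $1$. So these roots are $s''$ and, only when $f<1$, one root $s_1>s''$.

Consider the reflected angle $\hat\theta=2\theta_a-\theta'>\theta_a$. If $f<1$, then in the notation of Lemma 2 we have $s''=s_2$, $s'=s_4$ and $\theta_3<\theta_a$. Hence
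$$2(\theta_1+\theta_4)\ge\theta_1+\theta_2+\theta_4+\theta_5>4\theta_a,$$
so $\hat\theta<\theta_1$. Thus for every $f$ we have $\underline g(\hat\theta)\le\underline g(\theta'')$, provided $\hat\theta$ is admissible. We show that it is admissible and that $\underline g(\hat\theta)>\underline g(\theta')$.

We have $x=\sqrt f\sin\theta$ and $y=\sqrt{f/a}\cos\theta$. So $x+y$ is proportional to $\cos(\theta-\theta_a)$ and is unchanged by the reflection. Put
$$\kappa=\cos2\theta_a=\frac{\delta}{1+a},\qquad C=\cos2(\theta_a-\theta')\in(\kappa,1),\qquad S=\sqrt{(1-\kappa^2)(1-C^2)} .$$
At $\hat\theta$ (upper signs) and $\theta'$ (lower signs),
$$2U=2-f+f\kappa C\mp fS,\qquad 2aV=2a-f-f\kappa C\pm fS .$$
Since $V>0$ at $\theta'$, the numbers
$$u=\frac{fS}{2-f+f\kappa C},\qquad v=\frac{fS}{2a-f-f\kappa C}$$
satisfy $0<u<v<1$. So $\hat\theta$ is admissible, and
$$\underline g(\hat\theta)-\underline g(\theta')=2(a^2\operatorname{artanh}v-\operatorname{artanh}u).$$

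Put $r=(1+a+fC)/(1+a-f)>1$. Then $\ln(v/u)=2\operatorname{artanh}(\kappa r)\ge r\ln(1/a)$. Comparing power series gives $d\ln\operatorname{artanh}t/d\ln t\ge1+\frac23t^2$. It therefore suffices to prove that $r(1+\frac23u^2)>2$. From $f>4/5$ and $\kappa<C$ we get
$$r>\frac{5+2C}3,\qquad u>\frac{2(1-C^2)}{3+2C^2}.$$
If $C\ge\frac12$, then $r>2$. If $\frac14\le C\le\frac12$, then $r>\frac{11}6$ and $u>\frac37$. If $C\le\frac14$, then $r>\frac53$ and $u>\frac35$. The required inequality holds in each case.

(ii) For $b<1$, along $\gamma_2$ the value of $f$ falls from $1+a$ to the cusp and then rises to $a$. So our level contains exactly one hyperbolic point $\tau_2$ of $\gamma_2$. Let $h_2$ be its energy.

The function $H_0=\ln U+a^2\ln V$ is strictly concave in $\tau$, with its maximum at the point $\tau_0$ where $\lambda=a$. On the admissible part of $-1<s<0$ we have $\overline g=H_0-2ab\ln\rho$. Its derivative increases with $b$ and is strictly convex by (3.6). Since $f\geq a$, this derivative tends to $+\infty$ at both ends. Hence there is $\bar b\le b_0$ such that it has two zeros for $b<\bar b$, one double zero for $b=\bar b$, and none for $b>\bar b$. For $b<\bar b$ the larger zero $\tau_3$ is the hyperbolic point of $\gamma_3$. Let $h_3$ be its energy.

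By (3.2), $\varphi(\lambda(\tau_3))<\varphi(\lambda(\tau_2))$. Also $\lambda(\tau_2)<\sqrt a$, and $\lambda$ increases with $\tau$. Thus $\tau_2<\tau_3$. Since $\rho$ decreases in $\tau$, the distances $\rho_2,\rho_3$ between the vortices at the two equilibria satisfy $\rho_3<\rho_2$. Therefore
$$\partial_b(h_3-h_2)=2a\ln(\rho_2/\rho_3)>0 .$$

As $b\to0$, we have $h_2\to H_0(\tau_0)$. Fix $\tau>\tau_0$ with $|s|<1$. For small $b$ we have $\overline g{}'(\tau)<0$, so $h_3\le\overline g(\tau)\to H_0(\tau)<H_0(\tau_0)$. Thus $h_3<h_2$ for small $b$. For $b=\bar b$ the function $\overline g$ increases up to the collision, so $h_3>\overline g(\tau_2)>h_2$. Hence $h_3=h_2$ for exactly one $\hat b\in(0,\bar b)$.

The function $\underline g$ has no other local maximum, and $\overline g$ has no other local minimum. So for $b=\hat b$ and $h=h_2$ we have $[\tau_2,\tau_3]\subset J$, and both circles lie in one leaf. For $b<\hat b$ and $h_3<h<h_2$, the set $J$ has gaps around $\tau_2$ and $\tau_3$, and hence three components. ∎

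For weak interaction, then, three tori coexist for every positive ratio $a\ne1$. Outside that range there is a sharp restriction.

**Theorem 3.** *Let $a>0$, $a\ne1$. There is a value $b\ge b_0$ for which some regular level of the momentum map contains three tori if and only if*
$$\frac{\sqrt5-1}2<a<\frac{\sqrt5+1}2 .$$
*In that case every sufficiently large $b$ has this property.*

*Proof.* Renumbering the vortices preserves $b_0$, so let $a<1$. The condition becomes $a+a^2>1$.

Suppose it holds, and choose $1<f<a+a^2$. Then $a\in I_f$, and both $\underline g$ and $\overline g$ tend to $-\infty$ at the two ends of $I_f$. By (3.9), for large $b$ the polynomial $\Phi$ is negative at a fixed point of $I_f$ to the left of $a$ and positive at a fixed point to the right. So $\underline g$ has a strict local minimum. For regular $h$ slightly above this minimum value, $J$ has three components.

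Now suppose that $a+a^2\le1$ and that three tori occur for some $b\ge b_0$. As in the proof of Theorem 2(i), $f>4/5$ and $\Phi$ has roots $s'<a<s''$ in $I_f$. From $\tilde V(s')>0$ we get $f<a+a^2$. So $0.5<a<0.62$, and $\varepsilon=1-f$ lies in $(0,\frac15)$. At both roots
$$\frac bf=\frac{s(1+s)(s+a)(\tilde V-a\tilde U)}{(s^2-a^2)\tilde U\tilde V}.$$

At $s'$ we have $\tilde V+(a^2-s^2)=a+a^2-f\le\varepsilon$, so $\tilde V(a^2-s^2)\le\varepsilon^2/4$. Also $a-\tilde V/\tilde U>f/a-1>0.29$ and $s>\sqrt{f-a}>0.42$. Hence
$$b/f>4\cdot0.42\cdot1.42\cdot0.92\cdot0.29\,\varepsilon^{-2}>0.63\,\varepsilon^{-2}.$$

At $s''$ we have $\tilde V>a\tilde U>a^2$, so $s^2>f-a+a^2>0.55$ and $s>0.74$. Since also $\tilde V>s^2-a^2$, we get $\tilde V>s^2/2$. Moreover $\tilde V-a\tilde U<s^2-a^2$ and $\tilde U\ge2s\sqrt{a\varepsilon}$. Hence
$$b/f<\frac{(1+1/s)(1+a/s)}{\sqrt{a\varepsilon}}<6.2\,\varepsilon^{-1/2}.$$

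The two bounds give $\varepsilon^{3/2}>0.1$, which contradicts $\varepsilon<\frac15$. ∎

We have not classified the points where an elliptic arc of $\Sigma$ crosses another arc; over such a point the two critical circles lie in different leaves. It also remains to extend Theorems 1–3 to the models of [12] that include image vortices.
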